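\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{{\mathbb R}^n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Center of mass --- existence and nonexistence]{Existence and nonexistence of Weinberger's center of mass without coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compactly supported measure has a center of mass with respect to every radial weight whose antiderivative does not oscillate persistently. Under oscillation, the center can fail to exist in each dimension $n \geq 2$, even for a bounded smooth weight. Among nonnegative weights, those that give a center to every compactly supported signed measure of nonzero mass are characterized by a subexponential growth condition.
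\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection*{Motivation}
In order to construct trial functions for the second Neumann eigenvalue, Weinberger \cite{W56} translated a domain until a certain radial vector field had mean value zero on it. For a finite measure $\mu$ on $\Rn$ and a radial weight $g$, this normalization asks for a solution $x$ of
\begin{equation} \label{eq:center}
\int_\Rn g(|x+y|) \frac{x+y}{|x+y|} \, d\mu(y) = 0 .
\end{equation}
The point $-x$ is then a $g$-center of mass. The weight $g(r)=r$ gives the usual one.

Laugesen \cite[Theorem 1]{L20} proved for compactly supported $\mu$ that a solution exists if $\int_0^\infty g(r) \, dr = \infty$, and that it is unique and depends continuously on $\mu$ if $g$ is suitably increasing. For measures of unbounded support and for signed measures, he obtained existence when $g$ has a positive finite limit at infinity \cite[Theorems 4 and 5]{L20}. These existence hypotheses serve to make an associated energy coercive. But a critical point of the energy is all that \eqref{eq:center} requires, and one may ask whether any hypothesis on $g$ is needed. We show that very little is needed, and that this little cannot be omitted.

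\subsection*{Overview of results}
Write $G$ for the antiderivative of $g$. Theorem~\ref{th:compact} shows that a compactly supported measure has a center of mass unless $n \geq 2$ and $G$ passes back and forth across a fixed band of values forever, with bounded gaps between crossings. It also identifies the weights for which uniqueness always holds, and proves continuous dependence without monotonicity of $g$.

Theorem~\ref{th:counter} shows that the exceptional case is real. In every dimension $n \geq 2$ there are a bounded smooth weight and a nonnegative, continuous, compactly supported density for which \eqref{eq:center} has no solution.

Theorem~\ref{th:signed} treats signed measures under a growth condition on $G$, which for nonnegative weights is necessary as well as sufficient. It follows that a bounded weight gives a center to every finite signed measure of nonzero mass as soon as $G$ is unbounded or $g$ is eventually of one sign. Theorem~\ref{th:nonneg} allows a nonnegative weight and the support of the measure to be unbounded simultaneously.

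\subsection*{Methods}
The left side of \eqref{eq:center} is the gradient of an energy. In our setting the energy may be unbounded both above and below, and so we look for a local extremum, by comparing the energy on two concentric spheres. For measures of unbounded support, the two radii are chosen where $G$ nearly attains its modulus of continuity. The distant part of the measure then cannot cancel the contribution of the nearby part, however slowly its tail decays.

The counterexample has an energy that in two dimensions looks like
\[
\arctan(\e r) \cos(\vartheta - \kappa \sin r)
\]
for large $r$, in polar coordinates $(r,\vartheta)$. This function has a single winding ridge that always rises and a single valley that always falls. We realize such a landscape as the convolution of a radial kernel with a positive density by using the wave operator $\cos(\pi\sqrt{-\Delta})$ to separate even and odd harmonics.

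\subsection*{Prior results}
Weinberger's proof uses Brouwer's fixed point theorem, and Ashbaugh and Benguria \cite{AB95} noted that it applies to general measures. That argument settles the case of a nonnegative weight and a compactly supported positive measure. Existence by energy minimization appears in Brasco and Franzina \cite[Lemma 7.1]{BF13}. Bucur and Henrot \cite{BH19} proved uniqueness for densities, with an increasing weight that is eventually constant. The closest work to ours is Laugesen's paper \cite{L20}, whose notation and renormalized energy we adopt. His hyperbolic sequel \cite{L21} has analogous hypotheses on the weight.

In statistics, minimizers of the energy are called M-functionals of location or transformed Fr\'echet means. The renormalization is classical there for the median; see Kemperman \cite{K87}. Sch\"otz \cite{S23} studies the renormalized energy and the uniqueness of its minimizer in Hadamard spaces, for increasing convex $G$ with concave derivative. Lee and Jung \cite[Theorem 1]{LJ25} prove that a minimizer exists on a complete Riemannian manifold for any continuous increasing $G$, provided the measure is positive and the unrenormalized energy is finite. These results concern global minimizers, which need not exist under the hypotheses below.

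\subsection*{Summary of what is new, and what remains open}
The main contributions are the existence criteria, the necessity of the criterion for signed measures, and the counterexample. We know of no earlier example of a compactly supported positive measure for which \eqref{eq:center} is unsolvable with a continuous weight vanishing at the origin.

The statements on uniqueness and continuous dependence are lighter additions. The sufficiency half of Theorem~\ref{th:compact}(b) is Laugesen's, and the necessity half develops a two-point example in \cite[Section 3]{L21}. The principle that uniqueness yields continuous dependence was used by Girouard, Nadirashvili and Polterovich \cite{GNP09}, and our proof of it follows \cite{L20}.

We do not determine exactly which oscillating weights admit a measure with no center.

\section{\bf Results}

Throughout, $g$ is a continuous real function on $[0,\infty)$ with $g(0)=0$. Put
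\[
G(r)=\int_0^r g(s) \, ds, \qquad \Gamma(x)=G(|x|), \qquad v(x)=\nabla \Gamma(x) = g(|x|)\frac{x}{|x|},
\]
with $v(0)=0$. A \emph{measure} means a nonnegative Borel measure on $\Rn$ with finite, positive total mass. A \emph{signed measure} means a finite signed Borel measure, and $\|\mu\|$ is its total variation. Weak convergence is tested against bounded continuous functions. Define
\[
V(x)=\int_\Rn v(x+y) \, d\mu(y), \qquad \cE(x) = \int_\Rn \big( \Gamma(x+y)-\Gamma(y) \big) \, d\mu(y) .
\]
A zero of $V$ will be called a \emph{center} for $\mu$.

In each theorem below, $|v(x+y)|$ has a $|\mu|$-integrable majorant for $x$ in any bounded set. Hence $\cE$ is $C^1$ with $\nabla \cE=V$, and each local extremum of $\cE$ (a local maximum or minimum, not necessarily strict) is a center. When $\mu$ has compact support or $G$ is bounded, $\cE$ differs by a constant from
\[
E(x)=\int_\Rn \Gamma(x+y) \, d\mu(y) .
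\]

Say that $G$ \emph{oscillates at scale} $L>0$ if there are numbers $c_-<c_+$ such that every interval $[r,r+L]$, $r \geq 0$, contains a point where $G \leq c_-$ and a point where $G \geq c_+$.

\begin{theorem}[Compactly supported measures] \label{th:compact}
Let $\mu$ be a measure supported in a closed ball of diameter $L>0$.

\noindent (a) [Existence] If $n=1$, or if $G$ does not oscillate at scale $L$, then $\mu$ has a center.

\noindent (b) [Uniqueness] Every compactly supported measure has at most one center if and only if $g$ is strictly monotone. For $n \geq 2$, every compactly supported measure that is not supported in a line has at most one center if and only if $g$ is monotone and $g(r) \neq 0$ for all $r>0$.

\noindent (c) [Continuous dependence] Assume the hypothesis of (a), and suppose $\mu$ has only one center $x_c$. If measures $\mu_k$ supported in a fixed compact set converge weakly to $\mu$, then for all large $k$ one can choose centers $x_k$ for $\mu_k$ such that $x_k \to x_c$. If $g(r)>0$ for all $r>0$, then every choice of centers converges to $x_c$.
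\end{theorem}

The proof is in Section~\ref{sec:compact}. There is no oscillation at any scale when $G$ has a limit in $[-\infty,\infty]$, and so the theorem contains \cite[Theorem 1]{L20}, where the limit is $+\infty$. Nor is there oscillation when $G$ swings ever more slowly, as $G(r)=\sin \log(1+r^2)$ does, or when $G$ is nonnegative on arbitrarily long intervals and nonpositive on other arbitrarily long intervals. Part (c) needs neither monotonicity of $g$ nor uniqueness for the measures $\mu_k$.

The hypothesis in part (a) cannot be deleted.

\begin{theorem}[A density with no center of mass] \label{th:counter}
For each $n \geq 2$ there exist a bounded smooth weight $g$ and a measure $\mu$ on $\Rn$ with continuous, compactly supported density such that $V(x) \neq 0$ for every $x \in \Rn$.
\end{theorem}

The construction occupies Section~\ref{sec:counter}.

For signed measures we use the following condition, in which $\osc$ denotes the maximum minus the minimum:
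\begin{equation} \label{eq:flat}
\liminf_{r \to \infty} \frac{\osc_{[r,r+L]} G}{1+|G(r)|} = 0 \qquad \text{for every $L>0$.}
\end{equation}

\begin{theorem}[Signed measures] \label{th:signed}
Let $\mu$ be a signed measure with $\mu(\Rn) \neq 0$. Assume that $\mu$ has compact support or that $g$ is bounded.

\noindent (a) [Existence] If \eqref{eq:flat} holds, or if $n=1$ and $g$ is bounded, then $\mu$ has a center.

\noindent (b) [Necessity] If $g \geq 0$ and \eqref{eq:flat} fails, then in each dimension $n \geq 1$ some compactly supported signed measure of positive total mass has no center.

\noindent (c) [Continuous dependence] Assume the hypothesis of (a), and suppose $\mu$ has only one center $x_c$. Let signed measures $\mu_k$ converge weakly to $\mu$, with supports in a fixed compact set if $g$ is unbounded. Then for all large $k$ one can choose centers $x_k$ for $\mu_k$ such that $x_k \to x_c$.
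\end{theorem}

See Section~\ref{sec:signed} for the proof. For a nonnegative weight $g \not\equiv 0$, parts (a) and (b) say that every compactly supported signed measure of nonzero mass has a center if and only if
\[
\liminf_{r \to \infty} \frac{G(r+L)}{G(r)} = 1 \qquad \text{for every $L>0$.}
\]
This holds whenever $G$ grows subexponentially, and it fails for $g(r)=\sinh r$.

For bounded weights, the theorem removes the need for a positive limit at infinity in \cite[Theorems 4(a) and 5]{L20}.

\begin{corollary}[Orthogonality for bounded weights] \label{cor:bounded}
Suppose $g$ is bounded and at least one of the following holds: $G$ is unbounded; $g$ does not change sign for large $r$; $g$ has a limit at infinity; $n=1$. Then every signed measure of nonzero mass has a center. In particular, if $f \in L^1(\Rn)$ is real valued with $\int f \, dy \neq 0$, then for some $x \in \Rn$,
\[
\int_\Rn v(x+y) f(y) \, dy = 0 .
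\]
\end{corollary}
\begin{proof}
The case $n=1$ is part of Theorem~\ref{th:signed}(a). In the other cases we check \eqref{eq:flat}. Its numerator is at most $L \sup |g|$, and so the condition holds if $G$ is unbounded. If $G$ is bounded, then either $g$ is eventually of one sign and $G$ converges, or $g$ has a limit and that limit is zero. In both cases the numerator tends to $0$.
\end{proof}

When the weight and the measure are both nonnegative, an integrability condition is enough. Write $g^*(r)=\max_{[0,r]} g$.

\begin{theorem}[Nonnegative weights and arbitrary support] \label{th:nonneg}
If $g \geq 0$ and the measure $\mu$ satisfies $\int_\Rn g^*(|y|+R) \, d\mu(y) < \infty$ for every $R>0$, then $\mu$ has a center.
\end{theorem}

The proof is in Section~\ref{sec:nonneg}. The hypothesis is automatic for bounded weights and for compactly supported measures.

The center in Corollary~\ref{cor:bounded} and Theorem~\ref{th:nonneg} cannot in general be found by global minimization or maximization. For example, put $\ell_k=4^{k^2}$ for $k \geq 1$. Choose $0 \leq g \leq 1$ vanishing outside the intervals $[3\ell_k,4\ell_k]$, with integral $\ell_k/2$ over the $k$-th interval, and let $\mu$ have mass $2^{-k}$ at $4\ell_k e_1$. Then $\cE(re_1) \to \infty$ as $r \to \infty$. On the other hand, at $x=-\ell_k e_1$ the atoms with index less than $k$ contribute at most $G(\ell_k)$ in total, and those with index greater than $k$ contribute at most $0$. Therefore
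\[
\cE(-\ell_k e_1) \leq \tfrac12 \big( \ell_1+\dots+\ell_{k-1} - 2^{-k}\ell_k \big) \to -\infty .
\]

\section{\bf Proof of Theorem \ref{th:compact} --- compactly supported measures} \label{sec:compact}

All the existence proofs in dimensions $n \geq 2$ rest on the following form of the maximum principle. The letter $\theta$ always denotes a unit vector.

\begin{lemma}[Comparing two spheres] \label{le:spheres}
Suppose a continuous function $F : \Rn \to \R$ has no local extremum. Then $\max_{|x|=r} F$ is strictly increasing and $\min_{|x|=r} F$ is strictly decreasing for $r \geq 0$. In particular, if $0 \leq s<t$ then $F(t\theta)-F(s\theta)$ takes both signs as $\theta$ varies.
\end{lemma}
\begin{proof}
If $s<t$ and $\max_{|x|=t} F \leq \max_{|x|=s} F$, then the maximum of $F$ over $\{ |x| \leq t \}$ is attained at an interior point, contrary to hypothesis. The same argument applies to $-F$. For the last claim, take $t\theta$ to be a maximum point and then a minimum point on the outer sphere.
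\end{proof}

\subsection*{Part (a) --- Existence}
We show $E$ has a local extremum. Suppose it has none. After translating and normalizing, we may assume $\mu$ is a probability measure on $\{ |y| \leq \rho \}$, where $\rho=L/2$. Let $c_-$ and $c_+$ be the minimum and maximum of $E$ on the sphere $|x|=\rho$. By Lemma~\ref{le:spheres} we have $c_-<E(0)<c_+$, and on each sphere $|x|=r+\rho$ with $r \geq 0$ the energy takes a value $\leq c_-$ and a value $\geq c_+$. Every value of $E$ on that sphere is an average of values of $G$ on $[r,r+L]$. Hence $G$ oscillates at scale $L$.

If $n=1$, then a continuous function without local extrema is strictly monotone. Thus $E$ is strictly monotone, and so is
\[
x \mapsto \int_\R E(x-z) \, d\mu(z) = \int_\R \int_\R \Gamma(x+y-z) \, d\mu(y) \, d\mu(z) .
\]
This function is even, as one sees by exchanging $y$ and $z$, which is a contradiction.

\subsection*{Part (b) --- Uniqueness}
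By \cite[Theorem 1(b)]{L20}, a compactly supported measure has exactly one center if $g$ is strictly increasing, or if $g$ is increasing and positive on $(0,\infty)$ and the measure is not supported in a line. Applying that result to $g$ or $-g$ proves both sufficiency claims.

If $g$ is not strictly monotone then it is not injective, so that $g(p-t)=g(p+t)$ for some $0<t \leq p$. The measure with unit masses at $\pm pe_1$ then has centers at both $0$ and $te_1$.

Now let $n \geq 2$, and assume uniqueness for all compactly supported measures not supported in a line. For $p,q>0$, place unit masses at the four points $\pm pe_1 \pm qe_2$. By symmetry $V(0)=0$, and for $t>0$ we have $V(te_1)=2\Psi(p,q,t)e_1$, where
\[
\Psi(p,q,t) = \Big( v\big((p+t)e_1+qe_2\big) - v\big((p-t)e_1+qe_2\big) \Big) \cdot e_1 .
\]
Uniqueness implies that the continuous function $\Psi$ never vanishes on $(0,\infty)^3$. Replacing $g$ by $-g$ if necessary, we may assume $\Psi>0$. Letting $q \to 0$ gives $g(p+t) \geq g(p-t)$ for $0<t \leq p$, and so $g$ is increasing. If $g(r)=0$ for some $r>0$, then $g$ vanishes on $[0,r]$ and $\Psi$ vanishes for small $p,q,t$, which is impossible.

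\subsection*{Part (c) --- Continuous dependence}
The first claim follows from the next lemma, since the proof of part (a) produced a local extremum.

\begin{lemma}[Persistence of the center] \label{le:persist}
Let signed measures $\mu_k$ converge weakly to $\mu$. Assume that $g$ is bounded, or that the measures are all supported in a fixed compact set. If $\cE$ has a local extremum and $\mu$ has only one center $x_c$, then for large $k$ there are centers $x_k$ for $\mu_k$ with $x_k \to x_c$.
\end{lemma}
\begin{proof}
The extremum is located at $x_c$, and we may suppose it is a minimum. It is strict, because a nearby point with the same energy would be another local minimum and hence another center.

Write $\cE_k$ for the renormalized energy of $\mu_k$. The function $y \mapsto \Gamma(x+y)-\Gamma(y)$ is continuous, and is bounded on $\Rn$ or on the fixed compact set, respectively. Hence $\cE_k \to \cE$ pointwise. The norms $\|\mu_k\|$ are bounded, by the uniform boundedness principle, and so the gradients $\nabla \cE_k$ are locally uniformly bounded. The convergence is therefore locally uniform.

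Thus for each sufficiently small ball $B$ about $x_c$ we have $\cE_k(x_c)<\min_{\partial B} \cE_k$ for all large $k$, and then $\cE_k$ has a critical point in $B$. Take $x_k$ to be a center for $\mu_k$ closest to $x_c$.
\end{proof}

Finally suppose $g>0$ on $(0,\infty)$, and that all the measures are supported in $\{ |y| \leq R \}$. If $|x|>R$ then $v(x+y) \cdot x>0$ on the supports, so every center $x_k$ satisfies $|x_k| \leq R$. If a subsequence converges to $x$, then $v(x_k+\cdot) \to v(x+\cdot)$ uniformly on $\{ |y| \leq R \}$ along that subsequence. Hence $V(x)=0$ and $x=x_c$.

\section{\bf Proof of Theorem \ref{th:counter} --- a density with no center of mass} \label{sec:counter}

We first describe a family of functions without critical points. After some multiplier estimates, we construct a weight and a signed density whose energy belongs to that family. The last step makes the density nonnegative while keeping the energy in the family.

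\subsection*{Step 1 --- The model energy}
Write $J_k$ for the Bessel functions. Fix a smooth function $\kappa$ on $[0,\infty)$ that equals $0$ on $[0,1]$ and equals the first positive zero of $J_0$ on $[2,\infty)$. For $0<\e \leq 1$, put
\[
A(r)=\arctan(\e r), \qquad \phi(r)=\kappa(\e r)\sin r, \qquad w^0=(w^0_1,w^0_2)=A \, (\cos \phi, \sin \phi) .
\]
We regard $\R^2$ as the span of $e_1,e_2$ in $\Rn$. Note that $|\phi'| \leq C_0$, where $C_0=\sup|\kappa|+\sup|\kappa'|$. Set $\delta=1/(C_0+6)$, which is independent of $\e$.

\begin{lemma}[No critical points] \label{le:model}
Let $S : [0,\infty) \to \R$ and $w : [0,\infty) \to \R^2$ be $C^1$, with $S'(0)=0$ and $w(0)=0$. Suppose
\begin{equation} \label{eq:target}
|S'| \leq \delta A', \qquad |w-w^0| \leq \delta A', \qquad |(w-w^0)'| \leq \delta A' .
\end{equation}
Then the function $F(r\theta)=S(r)+\theta \cdot w(r)$ has no critical point in $\Rn$.
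\end{lemma}
\begin{proof}
Near the origin $F(x)=S(0)+w'(0) \cdot x+o(|x|)$, and $|w'(0)| \geq (1-\delta)\e>0$.

Let $r>0$ and $\zeta=w-w^0$. Integrating the last bound in \eqref{eq:target} gives $|\zeta| \leq \delta A$, and so $(1-\delta)A \leq |w| \leq (1+\delta)A$. Also $w^0 \cdot (w^0)'=AA'$ and $|(w^0)'| \leq A'+C_0 A$. Using both bounds on $|\zeta|$, we find
\begin{align*}
w \cdot w' - |w||S'|
& \geq AA' - |\zeta|(A'+C_0A) - |w| \big( |\zeta'|+|S'| \big) \\
& \geq \big( 1-\delta-C_0\delta-2\delta(1+\delta) \big) AA' > 0 .
\end{align*}
The tangential gradient of $F$ at $r\theta$ vanishes only if $\theta=\pm w(r)/|w(r)|$. At those points the radial derivative equals $S' \pm w \cdot w'/|w|$, which is nonzero by the last display.
\end{proof}

\subsection*{Step 2 --- Multiplier estimates}
Consider the smooth radial vector fields $u_i(x)=w^0_i(|x|)x/|x|$, for $i=1,2$, and let $u=u_1+u_2$. All their derivatives are bounded. The expansion $e^{i\kappa \sin r}=\sum_{k \in \mathbb{Z}} J_k(\kappa)e^{ikr}$, together with $J_{-k}=(-1)^kJ_k$, gives
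\[
u_1(x)=\sum_{k \text{ even}} c_k(\e x)e^{ik|x|}, \qquad u_2(x)=\sum_{k \text{ odd}} c_k(\e x)e^{ik|x|} ,
\]
where $c_k(z)=J_k(\kappa(|z|)) (\arctan|z|) \, z/|z|$ for even $k$, and $c_k$ is $-i$ times this expression for odd $k$. Our choice of $\kappa$ ensures that $c_0 \in C_c^\infty$, and that $c_k(z)=0$ for $|z| \leq 1$ when $k \neq 0$. Write $u_0(x)=c_0(\e x)$.

We use the Fourier transform $\widehat F(\xi)=\int F(x)e^{-ix \cdot \xi} \, dx$, and write $m(D)$ for the operator with multiplier $m$. Call $m$ \emph{tame} if it is smooth and it and each of its derivatives are bounded. A radial multiplier \emph{vanishes to order $N$ at $k$} if $t \mapsto m(te_1)$ and its first $N-1$ derivatives vanish at $t=k$. With $\la x \ra=(1+|x|^2)^{1/2}$, define
\[
\|F\|_{N,j}=\max_{|\gamma| \leq j} \, \sup_x \, \la \e x \ra^N |\partial^\gamma F(x)| .
\]

\begin{lemma}[Separating the harmonics] \label{le:mult}
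Let $m$ be tame, $N \geq 1$ and $j \geq 0$. The following hold with constants $C$ independent of $\e$.

\noindent (i) $\|m(D)F\|_{N,j} \leq C\|F\|_{N,j+2n}$, where $C$ depends on $m$ only through bounds on its derivatives of orders $0,\dots,N+n+1$.

\noindent (ii) Suppose $m$ is radial. If it vanishes to order $N$ at every positive even integer, then $\|m(D)(u_1-u_0)\|_{N,j} \leq C\e^N$. If it vanishes to order $N$ at every positive odd integer, then $\|m(D)u_2\|_{N,j} \leq C\e^N$.

\noindent (iii) $m(D)u_0$ is a Schwartz function. If $m$ is radial with $m(0)=0$, then $\|m(D)u_0\|_{2,j} \leq C\e^2$.
\end{lemma}
\begin{proof}
(i) Write $m(D)F=K*(1-\Delta)^nF$, where $\widehat K=m(\xi)\la \xi \ra^{-2n}$. The derivatives of $\widehat K$ are integrable, and so $|K(y)| \leq C\la y \ra^{-N-n-1}$. The claim follows from the inequality $\la \e x \ra \leq \sqrt2 \, \la \e(x-y) \ra \la y \ra$.

(ii) Say a smooth function $c$ has \emph{order} $-l$ if it vanishes for $|z| \leq 1$ and satisfies $|\partial^\gamma c(z)| \leq C_\gamma |z|^{-l-|\gamma|}$ for all $\gamma$. For $k \neq 0$ the coefficient $c_k$ has order $0$. Its constants $C_\gamma$ decay faster than any power of $|k|$, since $J_k(\kappa)$ and its $\kappa$-derivatives are Fourier coefficients of smooth periodic functions. Direct calculation gives
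\[
(\Delta+k^2)\big( c(\e x)e^{ik|x|} \big) = \e \, c^\sharp(\e x)e^{ik|x|}, \qquad
c^\sharp = 2ik \frac{z}{|z|} \cdot \nabla c + ik\frac{n-1}{|z|}c + \e \Delta c .
\]
If $c$ has order $-l$ then $c^\sharp$ has order $-l-1$, with constants that are larger by a factor $O(|k|)$. Iterate this $N$ times. On the supports we have $|x| \geq 1$, where the derivatives of $e^{ik|x|}$ are bounded by powers of $|k|$. Hence
\begin{equation} \label{eq:sum}
\sum_{k \neq 0} \big\| (\Delta+k^2)^N \big( c_k(\e x)e^{ik|x|} \big) \big\|_{N,j+2n} \leq C\e^N .
\end{equation}

If $m$ vanishes to order $N$ at $|k| \geq 1$, then $m^{[k]}(\xi)=m(\xi)/(k^2-|\xi|^2)^N$ is tame, with bounds independent of $k$. This is clear for $|\xi| \leq 1/2$. For $|\xi| \geq 1/2$ it follows from Taylor's formula: with $\widetilde m(t)=m(te_1)$,
\[
m^{[k]}(\xi) = \frac{(-1)^N}{(|\xi|+|k|)^N} \int_0^1 \frac{(1-\tau)^{N-1}}{(N-1)!} \, \widetilde m^{(N)}\big( |k|+\tau(|\xi|-|k|) \big) \, d\tau .
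\]
Now apply $m(D)=m^{[k]}(D)(\Delta+k^2)^N$ to the $k$-th term of the series, and sum using (i) and \eqref{eq:sum}.

(iii) The first claim holds because $u_0 \in C_c^\infty$. A radial $m$ has $\nabla m(0)=0$. If also $m(0)=0$, then Taylor's formula gives $m=\sum_{a,b} \xi_a\xi_b m_{ab}$ with each $m_{ab}$ tame. Apply (i) to $\partial_a\partial_b u_0=\e^2(\partial_a\partial_b c_0)(\e x)$.
\end{proof}

\subsection*{Step 3 --- The weight and a signed density}
Let $M=n+2$, and define tame radial multipliers
\[
p_1(\xi)=\frac{1+\cos \pi|\xi|}{2} \, \beta(\xi), \qquad p_2(\xi)=\frac{1-\cos \pi|\xi|}{2} \, \beta(\xi), \qquad
\beta(\xi)=\Big( 1+\frac{\sin^2 \pi|\xi|}{\sinh^2 \pi} \Big)^{\!M} .
\]
The multipliers $p_1-1$ and $p_2$ vanish to order $2$ at the even integers, including $0$, while $p_1$ and $p_2-1$ vanish to order $2$ at the odd integers. Lemma~\ref{le:mult} therefore gives
\begin{equation} \label{eq:separate}
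\|p_i(D)u-u_i\|_{2,1} \leq C\e^2, \qquad i=1,2 .
\end{equation}

The purpose of $\beta$ is that it vanishes to order $M$ when $|\xi|$ is replaced by $\pm\sqrt{-1}$. Thus $p_i(\xi)\la \xi \ra^{-2M}=H_i(|\xi|)$, where $H_i$ is even and entire with $|H_i(t)| \leq Ce^{(2M+1)\pi|\operatorname{Im}t|}$. Since $|\operatorname{Im}\sqrt{\zeta \cdot \zeta}| \leq |\operatorname{Im}\zeta|$ for $\zeta \in \mathbb{C}^n$, the function $H_i(\sqrt{\zeta \cdot \zeta})$ is entire on $\mathbb{C}^n$ and is bounded by $Ce^{(2M+1)\pi|\operatorname{Im}\zeta|}$. The Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{H90} says that such a function is the Fourier transform of a compactly supported distribution $\alpha_i$. Hence
\[
\widehat{\alpha_i}(\xi)=p_i(\xi)\la \xi \ra^{-2M} .
\]
Each $\alpha_i$ is real and radial, and it is a $C^1$ function because $2M>n+1$.

Next we remove the lowest frequencies from $u$, in preparation for Step 4. Take a smooth radial $\chi$ that equals $1$ for $|\xi| \leq 1/4$ and $0$ for $|\xi| \geq 1/2$. By Lemma~\ref{le:mult}(ii) and (iii), $\chi(D)u$ is a Schwartz function. It is odd, and so its Fourier transform $\psi$ satisfies $\psi(0)=0$. For $\Lambda \geq 2$, the field $h=\chi(\Lambda D)u$ has Fourier transform $\chi(\Lambda\xi)\psi(\xi)$. This is supported in $|\xi| \leq 1/\Lambda$, where $|\psi| \leq C_\e/\Lambda$. Hence for $|\gamma| \leq 1$,
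\begin{equation} \label{eq:gap}
\sup_x \, \la x \ra^2 |\partial^\gamma p_i(D)h| \leq \big\| (1-\Delta_\xi)\big( \xi^\gamma p_i(\xi)\chi(\Lambda\xi)\psi(\xi) \big) \big\|_{L^1} \leq C_\e \Lambda^{1-n} .
\end{equation}
The right side tends to $0$ as $\Lambda \to \infty$, since $n \geq 2$.

Define
\[
v=(1-\Delta)^M(u-h) .
\]
This field is real, smooth and bounded, and it commutes with all orthogonal transformations. Therefore $v(x)=g(|x|)x/|x|$ for a bounded smooth function $g$ with $g(0)=0$. This $g$ is our weight.

The fields $v*\alpha_i=p_i(D)(u-h)$ are likewise smooth and radial, say
\[
(v*\alpha_i)(x)=w_i(|x|)\frac{x}{|x|}, \qquad w=(w_1,w_2), \qquad w(0)=0 .
\]
Evaluating \eqref{eq:separate} and \eqref{eq:gap} along the $x_1$-axis gives
\[
|w-w^0|+|(w-w^0)'| \leq \big( C\e^2+C_\e\Lambda^{1-n} \big) \la \e r \ra^{-2} .
\]
Since $A'=\e\la \e r \ra^{-2}$, we may fix $\e$ small and then $\Lambda$ large so that the last two bounds in \eqref{eq:target} hold. Constants from now on may depend on $\e$ and $\Lambda$.

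\subsection*{Step 4 --- Making the density nonnegative}
We need a radial, compactly supported probability density $\sigma_0$ on $\Rn$ whose Fourier transform vanishes to order $2$ at every positive integer.

Let $d=2l+1$ be the odd number among $n$ and $n+1$. Let $s$ be the convolution of $l+2$ copies of the indicator function of $[-\pi,\pi]$, so that $s$ is even and nonnegative with $\widehat s(t)=(2\sin(\pi t)/t)^{l+2}$. The Fourier transform of $s(|x|)$ on $\R^d$ equals
\[
\Big( -\frac{2\pi}{t}\frac{d}{dt} \Big)^{l} \, \widehat s(t), \qquad t=|\xi| ,
\]
by the dimension recurrence for radial Fourier transforms (see \cite{GT13}; it follows from $(t^{-\nu}J_\nu)'=-t^{-\nu}J_{\nu+1}$). This expression vanishes to order $2$ at the positive integers. If $d=n+1$, integrate $s(|x|)$ with respect to the last variable, which restricts its Fourier transform to $\Rn$. Normalizing gives $\sigma_0$.

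The multiplier $\widehat{\sigma_0}$ is tame, and Lemma~\ref{le:mult} shows $\|\widehat{\sigma_0}(D)u\|_{2,j}<\infty$ for every $j$. The multiplier
\[
q(\xi)=\frac{\la \xi \ra^{2M} \big( 1-\chi(\Lambda\xi) \big)}{(-|\xi|^2)^M}
\]
is tame too. Hence by Lemma~\ref{le:mult}(i),
\[
v*\sigma_0=\Delta^M U, \qquad \text{where } U=q(D)\widehat{\sigma_0}(D)u \text{ satisfies } |U(x)| \leq C\la x \ra^{-2} .
\]

Let $\eta \geq 0$ be smooth, radial and compactly supported, with $\eta=1$ on the unit ball. Put $B=1+\sup|\partial_1\alpha_1+\partial_2\alpha_2|$, and for $R \geq 1$ let
\[
\sigma=B \, \sigma_0*\eta(\cdot/R) .
\]
Then $\sigma \geq 0$, and for large $R$ we have $\sigma=B$ on the supports of $\alpha_1$ and $\alpha_2$. Moving $\Delta^M$ onto $\eta(\cdot/R)$ and using $\la x \ra \leq \sqrt2 \la x-y \ra \la y \ra$, we get
\[
|(v*\sigma)(x)| = BR^{-2M} \big| \big( U*(\Delta^M\eta)(\cdot/R) \big)(x) \big| \leq CR^{n+2-2M}\la x \ra^{-2} .
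\]
Since $2M>n+2$, we may fix $R$ so large that in addition $|(v*\sigma)(x)| \leq \delta A'(|x|)$ for all $x$. The radial function $S(|x|)=(\Gamma*\sigma)(x)$ has gradient $v*\sigma$. Thus $S'(0)=0$ and the first bound in \eqref{eq:target} holds.

Finally, let
\[
f=\sigma+\partial_1\alpha_1+\partial_2\alpha_2, \qquad d\mu(y)=f(-y) \, dy .
\]
The density is continuous, nonnegative and compactly supported, with $\int f \, dy=\int \sigma \, dy>0$. Since $\Gamma*\partial_i\alpha_i$ is the $i$-th component of $v*\alpha_i$, the energy is
\[
E(r\theta)=(\Gamma*f)(r\theta)=S(r)+\theta_1w_1(r)+\theta_2w_2(r) .
\]
By Lemma~\ref{le:model}, $V=\nabla E$ vanishes nowhere.

\section{\bf Proof of Theorem \ref{th:signed} --- signed measures} \label{sec:signed}

The main tool for measures of unbounded support is the modulus of continuity
\[
\omega(t)=\sup \big\{ |G(r)-G(s)| : r,s \geq 0, \ |r-s| \leq t \big\} .
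\]
If $\omega(1)$ is finite then so is $\omega(t)$ for every $t$. This is the case for bounded weights.

\begin{lemma}[Local extrema for arbitrary tails] \label{le:modulus}
Suppose $\omega(1)<\infty$ and \eqref{eq:flat} holds. Let $\mu$ be a signed measure with $\mu(\Rn) \neq 0$. If $\cE$ is well defined and continuous, then it has a local extremum.
\end{lemma}
\begin{proof}
First suppose $G$ is unbounded, so that $\omega(L) \to \infty$ as $L \to \infty$. For large $L$, choose $0 \leq s<t \leq s+L$ with $|G(t)-G(s)| \geq \omega(L)/2$. Given $\theta$, put
\[
Q(y)=G(|t\theta+y|)-G(|s\theta+y|) .
\]
The triangle inequality gives both $|Q(y)| \leq \omega(L)$ and $|Q(y)-Q(0)| \leq 2\omega(|y|)$. Hence $|Q(y)-Q(0)| \leq 2\min\{ \omega(L),\omega(|y|) \}$. Integrating, we find
\[
\big| \cE(t\theta)-\cE(s\theta)-\mu(\Rn)\big( G(t)-G(s) \big) \big|
\leq 2\omega(L) \int_\Rn \min\Big\{ 1,\frac{\omega(|y|)}{\omega(L)} \Big\} \, d|\mu|(y) .
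\]
The last integral does not depend on $s$, $t$ or $\theta$, and it tends to $0$ as $L \to \infty$ by dominated convergence. Once it is less than $|\mu(\Rn)|/4$, the difference $\cE(t\theta)-\cE(s\theta)$ has the same sign for every $\theta$. Lemma~\ref{le:spheres} then gives a local extremum.

Next suppose $G$ is bounded and $E$ has no local extremum. By Lemma~\ref{le:spheres}, the oscillation of $E$ on each sphere $|x|=r \geq 1$ is at least some fixed $\delta>0$. Choose $\rho \geq 1$ so that $2(\sup|G|) \, |\mu|(\{ |y|>\rho \}) \leq \delta/2$. Splitting the integral for $E$ at $|y|=\rho$ shows that for all $r \geq 0$,
\[
\delta \leq \osc_{|x|=r+\rho} E \leq \|\mu\| \osc_{[r,r+2\rho]} G+\frac{\delta}{2} .
\]
This contradicts \eqref{eq:flat}, because $G$ is bounded.
\end{proof}

\subsection*{Part (a) --- Existence}
In each case we find a local extremum of the energy. If $g$ is bounded and \eqref{eq:flat} holds, apply Lemma~\ref{le:modulus}.

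Suppose $\mu$ is supported in $\{ |y| \leq \rho \}$, where $\rho>0$, and that $E$ has no local extremum. Write $\Omega(r)=\osc_{[r,r+2\rho]} G$. Then
\[
|E(x)-\mu(\Rn)G(r)| \leq \|\mu\| \, \Omega(r) \qquad \text{when } |x|=r+\rho .
\]
By Lemma~\ref{le:spheres}, the values of $E$ on this sphere lie on both sides of $E(0)$, and their oscillation is at least some $\delta>0$ independent of $r$. Therefore
\[
\delta \leq 2\|\mu\| \, \Omega(r), \qquad |\mu(\Rn)| \, |G(r)| \leq |E(0)|+\|\mu\| \, \Omega(r) .
\]
Together these give $1+|G(r)| \leq C\Omega(r)$ for all $r$, and so \eqref{eq:flat} fails.

It remains to treat $n=1$ with $g$ bounded. If $G$ is unbounded then \eqref{eq:flat} holds, so assume $G$ is bounded. If $E$ has no local extremum, then it is bounded and strictly monotone, and its limits at $\pm\infty$ are different. But $\Gamma$ is even, and so
\[
\frac1T \int_0^T \big( E(x)-E(-x) \big) \, dx = \int_\R \frac1T \int_0^T \big( \Gamma(x+y)-\Gamma(x-y) \big) \, dx \, d\mu(y) .
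\]
The inner average is at most $\min\{ 2,4|y|/T \} \sup|G|$ in absolute value. Hence the right side tends to $0$ as $T \to \infty$, while the left side tends to $E(\infty)-E(-\infty) \neq 0$. This is a contradiction.

\subsection*{Part (b) --- Necessity}
Suppose $g \geq 0$ and \eqref{eq:flat} fails. Then $G$ increases to infinity, and there are $L,r_0>0$ and $\lambda>1$ such that
\[
G(r+L) \geq \lambda G(r)>0, \qquad r \geq r_0 .
\]
Choose $b \geq \max\{ r_0,2L \}$ with $g(b)>0$. The function $\Phi(x)=\int_{|y|<b} \Gamma(x+y) \, dy$ is radial. Its derivative $\varphi(t)=\partial_1\Phi(te_1)$ is odd, and the divergence theorem gives
\[
\varphi(r)=\int_{|y|=b, \ y_1>0} \big( G(|re_1+y|)-G(|re_1-y|) \big) \frac{y_1}{b} \, dS(y) ,
\]
with $dS$ meaning counting measure if $n=1$.

For $r>0$ the integrand is nonnegative, and at $y=be_1$ it equals $G(r+b)-G(|r-b|)$. This difference is positive: if $r \leq 2b$ then the interval $[|r-b|,r+b]$ contains $b$, and if $r>2b$ then $G(r+b) \geq \lambda G(r-b)>0$. Hence $\varphi(r)>0$ for all $r>0$.

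Clearly $\varphi(r) \leq CG(r+b)$ for $r \geq 0$. If $r \geq b$, and if $|y|=b$ with $y_1 \geq b/2$, then $|re_1+y| \geq r+L$ and $|re_1-y| \leq r$. Thus $\varphi(r) \geq cG(r)$ for $r \geq b$, with a constant $c>0$. Take $2a=b+jL$, where the integer $j$ is so large that $c\lambda^j \geq 3C$. Then
\begin{equation} \label{eq:triple}
\varphi(r+2a) \geq c\lambda^jG(r+b) \geq 3\varphi(r), \qquad r \geq 0 .
\end{equation}

Let $\mu$ have density $2$ on the ball of radius $b$ about $ae_1$ plus density $-1$ on the ball of radius $b$ about $-ae_1$. Its total mass is positive, and
\[
V(x)=2\nabla\Phi(x+ae_1)-\nabla\Phi(x-ae_1) .
\]
Off the $x_1$-axis, the two gradients are nonzero multiples of the linearly independent vectors $x \pm ae_1$, and so $V(x) \neq 0$. On the axis,
\[
V(te_1) \cdot e_1=2\varphi(t+a)-\varphi(t-a) .
\]
For $|t| \leq a$ this is a sum of two nonnegative terms that do not both vanish. For $t>a$ it is at least $5\varphi(t-a)>0$, by \eqref{eq:triple}. For $t<-a$ it equals $\varphi(|t|+a)-2\varphi(|t|-a)$, which is positive by \eqref{eq:triple} again. Hence $\mu$ has no center.

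\subsection*{Part (c) --- Continuous dependence}
The proof of part (a) provides a local extremum, and so Lemma~\ref{le:persist} applies.

\section{\bf Proof of Theorem \ref{th:nonneg} --- nonnegative weights} \label{sec:nonneg}

For $|x| \leq R$ we have $|v(x+y)| \leq g^*(|y|+R)$, so that $\cE$ is $C^1$ with gradient $V$.

Suppose $\omega(1)<\infty$. The increasing function $G$ either converges or tends to infinity, and in both cases \eqref{eq:flat} holds. Lemma~\ref{le:modulus} gives a center.

Suppose instead $\omega(1)=\infty$. Then $G(r_k+1)-G(r_k) \to \infty$ for some sequence $r_k \to \infty$. For $\tau \geq 0$, the derivative of $\tau \mapsto \Gamma(\tau\theta+y)$ can be negative only if $\tau+y \cdot \theta<0$. In that case $|\tau\theta+y|^2=|y|^2+\tau(\tau+2y \cdot \theta) \leq |y|^2$. Hence for all $y$,
\[
\frac{d}{d\tau}\Gamma(\tau\theta+y) \geq -g^*(|y|) .
\]
Fix $\rho$ so that the ball $K=\{ |y| \leq \rho \}$ has positive measure, and put $s=r_k-\rho$ and $t=r_k+1+\rho$, with $k$ large enough that $s \geq 0$. For $y \in K$ we have $|s\theta+y| \leq r_k$ and $|t\theta+y| \geq r_k+1$. Using these inequalities on $K$ and the derivative bound outside $K$, we obtain
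\[
\cE(t\theta)-\cE(s\theta) \geq \mu(K)\big( G(r_k+1)-G(r_k) \big)-(1+2\rho)\int_\Rn g^*(|y|) \, d\mu(y) .
\]
The right side is independent of $\theta$ and is positive for large $k$. By Lemma~\ref{le:spheres}, $\cE$ has a local extremum, which is the desired center.

\end{document}
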